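\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sg}{\mathsf{g}}

\begin{document}

\title[Delaunay-type ends on arbitrary manifolds]{Constant Scalar Curvature Metrics with Delaunay-type Ends on Arbitrary Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete metric of uniformly positive scalar curvature need not be conformal to a complete metric of constant positive scalar curvature. We prove that it always is, once a closed discrete set has been removed, and that the converse holds up to a conformal change. Nothing is assumed about the geometry at infinity, the Weyl tensor or the linearized operator. In every dimension $n\geq5$ we give an example in which the discrete set has to be infinite. On a closed manifold of positive Yamabe constant the construction yields an $h$-principle: the solutions of the singular Yamabe problem with finitely many Delaunay-type ends form a contractible subset of $L^1$, whose closure is the set of all supersolutions.
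\end{abstract}

\maketitle

\section{Introduction}

By the work of Yamabe, Trudinger, Aubin and Schoen, every conformal class on a closed manifold of dimension $n\geq3$ contains a metric of constant scalar curvature (see \cite{LP}). On a noncompact manifold one asks for a \emph{complete} conformal metric of constant scalar curvature \cite{Y}, and Jin \cite{J} showed that there may be none. This paper is about the case in which the constant is positive. There is then an evident necessary condition on $(M,g)$:
\begin{center}
\begin{minipage}{11cm}
(P)\quad \emph{The conformal class of $g$ contains a complete metric whose scalar curvature is bounded below by a positive constant.}
\end{minipage}
\end{center}
For closed manifolds (P) is also sufficient. For open manifolds it is not. Euclidean space satisfies (P), but by Caffarelli, Gidas and Spruck \cite{CGS} all its conformal metrics of constant positive scalar curvature are incomplete. Variational methods solve the equation under hypotheses at infinity, see for instance \cite{G}, but they give solutions of finite volume, which need not be complete.

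Complete solutions have mostly been found through the \emph{singular Yamabe problem}, in which the manifold is the complement of a closed set $X$ in a compact one. Schoen \cite{S} solved it on the sphere for finite sets of at least two points. Mazzeo and Pacard treated submanifolds \cite{MP1} and gave a second construction for finite sets \cite{MP2}. Byde \cite{B} attached Delaunay-type ends at points near which the metric is conformally flat, and Silva Santos weakened this condition as follows.

\begin{theorem}[Silva Santos, \cite{SS}]\label{t:SS}
Let $(M,g)$ be closed, with $R_g=n(n-1)$ and $\Delta_g+n$ invertible. Let $X$ be a finite set at which the Weyl tensor and its derivatives of order at most $\left[\frac{n-6}{2}\right]$ vanish. Then $M\setminus X$ has a complete conformal metric of scalar curvature $n(n-1)$ with Delaunay-type ends.
\end{theorem}

Two recent preprints go considerably further.

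\begin{theorem}[Chen--Ma, \cite{CM}; Li--Zhang, \cite{LZ}]\label{t:recent}
The manifold $M\setminus X$ has a complete conformal metric of scalar curvature $n(n-1)$ if $X$ has at least two points and either
\begin{enumerate}
\item[a)] $M$ is closed with positive Yamabe constant and $X$ is finite, or
\item[b)] $M$ is the round sphere and $X$ is closed, of Hausdorff dimension less than $(n-2)/2$.
\end{enumerate}
\end{theorem}

All these results start from a compact manifold. We allow any manifold, and we determine exactly when the problem can be solved after removing isolated points.

\begin{main}
Let $(M,g)$ be any connected Riemannian manifold without boundary, of dimension $n\geq3$. The following are equivalent:
\begin{enumerate}
\item[i)] $(M,g)$ satisfies {\rm(P)};
\item[ii)] there are a closed discrete set $X\subset M$ and a complete metric on $M\setminus X$, conformal to $g$, with scalar curvature $n(n-1)$.
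\end{enumerate}
The metric in {\rm ii)} can be chosen with a Delaunay-type end at every point of $X$.
\end{main}

No curvature bound, injectivity radius bound or asymptotic model is required. Unlike in Theorems \ref{t:SS} and \ref{t:recent}, the set $X$ is produced by the proof and is not prescribed. Some restriction on $X$ is unavoidable, and ``discrete'' cannot be improved to ``finite'':

\begin{theorem}\label{t:sharp}
For every $n\geq5$ there is a manifold $(M^n,g)$ satisfying {\rm(P)} with the following property. If $K\subset M$ is compact, no conformal metric of constant positive scalar curvature on $M\setminus K$ gives infinite length to all curves in $M\setminus K$ that diverge in $M$. In particular, for this manifold the set $X$ in {\rm ii)} must be infinite.
\end{theorem}

The existence part of the Main Theorem comes from an approximation result. It says that the equation $R=n(n-1)$, with isolated singularities allowed, is as flexible as the inequality $R\geq n(n-1)$.

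\begin{theorem}\label{t:approx}
Let $(M,g)$ satisfy $R_g\geq n(n-1)$ and let $\varepsilon\in(0,1)$. There are a closed discrete set $X$ and a smooth function $u$ on $M\setminus X$ with
$$u\geq1-\varepsilon,\qquad \int_M(u-1)_+\,dv_g\leq\varepsilon,$$
such that $u^{4/(n-2)}g$ has scalar curvature $n(n-1)$ and a Delaunay-type end at every point of $X$. This metric is complete if $g$ is.
\end{theorem}

The construction also works in families. Let $(M,g)$ be closed with positive Yamabe constant, and let $L_g=-\Delta_g+\frac{n-2}{4(n-1)}R_g$. Denote by $\cM$ the set of conformal factors of the complete metrics of scalar curvature $n(n-1)$ with Delaunay-type ends on $M\setminus X$, where $X$ ranges over all nonempty finite sets. It is contained in
$$\cS=\left\{u\in L^{\frac{n+2}{n-2}}(M):\ u\geq0,\quad L_gu\geq\tfrac{n(n-2)}{4}u^{\frac{n+2}{n-2}}\ \text{ in distributions}\right\}.$$
We give both sets the topology of $L^1(M)$.

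\begin{theorem}\label{t:h}
The set $\cS$ is compact and convex. There is a continuous map $\Theta:[0,1]\times\cS\to\cS$ such that $\Theta_0$ is the identity, $\Theta_1$ is constant, and $\Theta_t(\cS)\subset\cM$ for all $t>0$. In particular, $\cM$ is contractible and its closure is $\cS$.
\end{theorem}

For a fixed finite subset of the sphere, Mazzeo, Pollack and Uhlenbeck \cite{MPU2} proved that the solutions form a locally real analytic set. Theorem \ref{t:h} concerns the union of all such moduli spaces, and the number of ends of $\Theta_t(u)$ is unbounded as $t\to0$. Between smooth solutions a fixed number suffices:

\begin{corollary}\label{c:arc}
Let $u_0$ and $u_1$ be the conformal factors of two smooth metrics of scalar curvature $n(n-1)$ on a closed manifold, possibly equal. There are a set $P$ of $m$ points and a continuous path $u_t\in\cM$, $0<t<1$, such that each $u_t$ has exactly $2m$ ends, and $u_t$ tends to $u_0$ as $t\to0$ and to $u_1$ as $t\to1$, uniformly on compact subsets of $M\setminus P$.
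\end{corollary}

Let us describe the method. We start from a strict supersolution $w$, which need not be close to any smooth solution, and regard its excess as a distribution of mass. We divide $M$ into small cells and replace the mass of each cell by a tiny copy of the cylinder $\R\times\Sp^{n-1}$, attached at one of its points. The mass carried by a cylinder can be adjusted by changing its Delaunay parameter. We require it to equal the excess, in its cell, of the \emph{unknown} exterior function. The error then has almost zero mean on every cell, and its potential is small. The linearized operator at $w$ is never inverted, which is why nondegeneracy plays no role. The cells may shrink as fast as we like at infinity, which is why the geometry there plays no role either.

Several of these ideas have earlier sources. Delaunay metrics were used as two-ended building blocks, called dipoles, in \cite{MPU1}. Absorbing an error which is not small by very many connected sums is the strategy of Taubes for anti-self-dual metrics \cite{T}. The replacement of a density by many small objects is familiar from homogenization \cite{CiM}, and for scalar-flat black hole data from \cite{K}. The splitting into coupled interior and exterior equations follows \cite{PKW}, and a loss of weight is used to handle the varying Delaunay period also in \cite{LZ}. If the conformal class is allowed to change, scalar curvature can be decreased by $C^0$-small deformations, by a theorem of Lohkamp \cite{L}. Here the class is fixed.

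Section \ref{s:pre} contains the notation and two linear estimates. In Section \ref{s:int} we construct the solution inside one cell, and in Section \ref{s:ext} we solve the exterior equation. The Main Theorem and Theorem \ref{t:approx} are proved in Section \ref{s:main}. Theorem \ref{t:h} and Corollary \ref{c:arc} are proved in Section \ref{s:fam}, and Theorem \ref{t:sharp} in Section \ref{s:sharp}.

\section{Preliminaries}\label{s:pre}

\subsection{Notation}
Manifolds are smooth, connected and without boundary. We put
$$a=\frac{n-2}{2},\quad p=\frac{n+2}{n-2},\quad \kappa=\frac{n(n-2)}{4},\quad \theta=\frac1{n-2},\quad\gamma=\frac18,\quad F(s)=\kappa s^p .$$
Thus $ap=a+2$, $a\theta=1/2$ and $p-1=4\theta$. We write $\Gamma_0$ for the fundamental solution of $-\Delta$ in $\R^n$, and $\Gamma k=\Gamma_0*k$. In Sections \ref{s:pre} and \ref{s:int} the constants $C$, and those implicit in $\asymp$, depend only on $n$.

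For $x,y>0$ let $Q(x,y)=F(x+y)-F(x)-F(y)$. Considering the cases $y\leq x$ and $x\leq y$ separately, we find
\begin{equation}\label{e:Q}
|Q|+|x\partial_xQ|+|y\partial_yQ|\leq C\max(x,y)^{p-1}\min(x,y)\leq C\left(x^{p-\theta}y^\theta+xy^{p-1}\right).
\end{equation}

\subsection{Constant scalar curvature equation}
The metric $u^{2/a}g$ has scalar curvature $n(n-1)$ exactly when
\begin{equation}\label{e:Y}
L_gu=F(u),
\end{equation}
and scalar curvature at least $n(n-1)$ exactly when $L_gu\geq F(u)$.

\begin{lemma}\label{l:remove}
If $u>0$ is smooth and $L_gu\geq F(u)$ in a punctured neighborhood of a point, then $u$ is in $L^p$ near the point, and the inequality holds across it in distributions.
\end{lemma}

\begin{proof}
On a small ball $L_g$ has a positive solution, so by conformal covariance we may assume $L_g=-\Delta_g$ there. A positive superharmonic function extends across a point. The measure $-\Delta_gu$ is then locally finite and dominates $F(u)$.
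\end{proof}

\subsection{Delaunay-type solutions}
A \emph{Delaunay-type solution} is a positive periodic solution of
\begin{equation}\label{e:ode}
-\xi''+a^2\xi=F(\xi).
\end{equation}
We include the constant solution $v_*=((n-2)/n)^{a/2}$. Since $F'(v_*)=a^2+n-2$, the point $(v_*,0)$ is a center of \eqref{e:ode}, and all nearby orbits are Delaunay-type solutions.

\begin{definition}
A positive solution $u$ of \eqref{e:Y} has a \emph{Delaunay-type end} at $x_0$ if $u=d^{-a}\left(\xi(-\log d)+O(d^\alpha)\right)$ near $x_0$, where $d$ is the distance to $x_0$, $\alpha>0$, and $\xi$ is a Delaunay-type solution.
\end{definition}

For $y\in\R^n\setminus\{\pm e_1\}$ set
$$t=\log\frac{|y+e_1|}{|y-e_1|},\qquad \varpi=\frac{2}{|y-e_1||y+e_1|},\qquad \rho=\min_\pm|y\pm e_1|,\qquad \ell=e^{-|t|}.$$
Then $\ell\asymp\rho/(1+\rho)$ and $\varpi\asymp\rho^{-1}(1+\rho)^{-1}$. An inversion centered at $e_1$ identifies $\varpi^2|dy|^2$ with the product metric of $\cC=\R\times\Sp^{n-1}$, with $t$ as the first coordinate. The point $y=\infty$ becomes a point of $\{t=0\}$. We use this identification throughout. If $v$ and $k$ are bounded on $\cC$, then
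\begin{equation}\label{e:rep}
(-\Delta_\cC+a^2)v=k\quad\Longrightarrow\quad \varpi^av=\Gamma(\varpi^{a+2}k).
\end{equation}
Indeed, by conformal covariance the difference of the two sides is harmonic off $\pm e_1$. It is $O(\rho^{-a})=o(\rho^{2-n})$ at these points and tends to zero at infinity.

\subsection{Function spaces}
Let $\cX_\nu$ be the space of continuous functions on $\R^n\setminus\{\pm e_1\}$ with finite norm
$$\|v\|_\nu=\sup\ell^{-\nu}|v|.$$
For a parameter $\lambda\in(0,1)$ define
$$\omega=\frac1{1+\rho}+\frac{\lambda\rho}{1+\lambda^2\rho^2},\qquad \beta=\varpi^a\rho^{-2}\omega .$$
Let $[k](y)$ be the $L^{2n}$ norm of $k$ on $B(y,\rho(y)/4)$ for the normalized Lebesgue measure. Let $\cY_\nu$ be the space of functions with finite norm
$$\|k\|_{\cY_\nu}=\sup\,\ell^{-\nu}\beta^{-1}[k].$$
We will use the following direct consequences of the definitions:
\begin{equation}\label{e:weights}
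\varpi^{a+2}\leq C\beta,\qquad \varpi^{a+3/2}\leq C\ell^{1/2}\beta,\qquad \lambda\rho\leq C\ell\omega\ \text{ where }\lambda\rho\leq10 .
\end{equation}

\begin{lemma}\label{l:newton}
For $|\nu|\leq2\gamma$, uniformly in $\lambda$,
$$|\Gamma k|+\rho|\nabla\Gamma k|+\rho^2[\nabla^2\Gamma k]\leq C\|k\|_{\cY_\nu}\,\ell^\nu\varpi^a .$$
\end{lemma}

\begin{proof}
Cover $\R^n\setminus\{\pm e_1\}$ by balls $B(y,\rho(y)/4)$ with bounded overlap. H\"older's inequality on each ball gives $|\Gamma k|\leq C\|k\|_{\cY_\nu}\Gamma(\ell^\nu\beta)$. For $\rho\leq1$ we have $\ell^\nu\beta\asymp\rho^{\nu-a-2}$, with $0<a-\nu<n-2$. For $\rho\geq1$ we have $\ell^\nu\beta\asymp\rho^{-n}\omega$, which is at most $C\rho^{-n}$ and has integral bounded independently of $\lambda$. Hence $\Gamma(\ell^\nu\beta)$ is at most $C\rho^{\nu-a}$ for $\rho\leq1$ and at most $C\rho^{2-n}$ for $\rho\geq1$. The bounds for the derivatives follow from the scaled interior $W^{2,2n}$ estimate, because $\omega\leq2$.
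\end{proof}

\subsection{The linearized operator}
Let $\Pi_0$ denote the mean over the spheres $\{t\}\times\Sp^{n-1}$, and let $\Pi^\perp=1-\Pi_0$. The linearization of \eqref{e:Y} on $\cC$ at $v_*$ is $-\Delta_\cC-(n-2)$.

\begin{lemma}\label{l:T}
On functions with $\Pi_0k=0$, the operator $-\Delta_\cC-(n-2)$ has a right inverse $T$, with $\Pi_0T=0$, which is bounded in the norms $\|\cdot\|_\gamma$ and $\|\cdot\|_{2\gamma}$.
\end{lemma}

\begin{proof}
On functions of mean zero, $A=-\Delta_{\Sp^{n-1}}-(n-2)\geq1$. Put
$$Tk(t)=\frac12\int_\R A^{-1/2}e^{-|t-s|A^{1/2}}k(s)\,ds .$$
For $0\leq\nu\leq2\gamma$ this gives $\|Tk(t)\|_{L^2(\Sp^{n-1})}\leq C\|k\|_\nu e^{-\nu|t|}$. Interior estimates give the pointwise bound.
\end{proof}

\section{Interior Analysis}\label{s:int}

\subsection{Analysis on the cylinder}
The period of a Delaunay-type solution changes with its amplitude, so nearby solutions drift apart. We therefore measure differences in a weaker norm than the solutions themselves.

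\begin{lemma}\label{l:cyl}
There is $\delta\in(0,1/2)$, depending only on $n$, such that to each $(b,\chi)\in\R\times\cX_{2\gamma}$ with $|b-1|\leq\delta$ and $\|\chi\|_{2\gamma}\leq\delta$ one can assign a function $v=v(b,\chi)=\xi(t)+\psi+\chi$ with the following properties.
\begin{enumerate}
\item[a)] $v_*/2\leq v\leq2v_*$, and $(-\Delta_\cC+a^2)(v-\chi)=F(v)$ on $\cC$.
\item[b)] $\xi(0)=bv_*$, $|\xi'|\leq C$ and $\|\psi\|_{2\gamma}\leq C\|\chi\|_{2\gamma}$.
\item[c)] There are Delaunay-type solutions $\xi_\pm$ with $v=\xi_\pm(t)+O(\ell^{2\gamma})$ as $t\to\pm\infty$.
\item[d)] For a second pair $(\tilde b,\tilde\chi)$, with $D=|b-\tilde b|+\|\chi-\tilde\chi\|_{2\gamma}$,
\begin{gather*}
\|\xi-\tilde\xi\|_{-\gamma}+\|\xi'-\tilde\xi'\|_{-\gamma}\leq CD,\\
\|\psi-\tilde\psi\|_\gamma\leq C\|\chi-\tilde\chi\|_{2\gamma}+C\|\chi\|_{2\gamma}D .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
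We choose a small $\delta_1>0$, and then $\delta$ much smaller. The set
$$\Xi=\{\xi\in C(\R):|\xi-v_*|\leq\delta_1\}$$
is complete for $\|\cdot\|_{-\gamma}$. With $J(\xi,z)=F(\xi+z)-F(\xi)$, the equation in a) follows from the system
\begin{gather}
\psi=T\Pi^\perp\left(J(\xi,\psi+\chi)-F'(v_*)\psi\right),\label{e:psi}\\
-\xi''+a^2\xi-F(\xi)=j:=\Pi_0J(\xi,\psi+\chi).\label{e:xi}
\end{gather}
For $|\xi-v_*|\leq\delta_1$ and $|z|\leq2\delta_1$ we have
\begin{equation}\label{e:J}
J(\xi,0)=0,\qquad|\partial_zJ-F'(v_*)|\leq C\delta_1,\qquad |\partial_\xi J|\leq C|z| .
\end{equation}
Fix $\xi\in\Xi$. By \eqref{e:J} and Lemma \ref{l:T}, the right side of \eqref{e:psi} is a contraction of the ball $\|\psi\|_{2\gamma}\leq\delta_1$. Its fixed point satisfies
\begin{equation}\label{e:size}
\|\psi\|_{2\gamma}+\|j\|_{2\gamma}\leq C\|\chi\|_{2\gamma}.
\end{equation}
Subtract the equations for $(\xi,\chi)$ and $(\tilde\xi,\tilde\chi)$, and apply Lemma \ref{l:T} in the norm $\|\cdot\|_\gamma$. Then \eqref{e:J} and \eqref{e:size} give
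\begin{equation}\label{e:diff}
\|\psi-\tilde\psi\|_\gamma+\|j-\tilde j\|_\gamma\leq C\|\chi-\tilde\chi\|_{2\gamma}+C\|\chi\|_{2\gamma}\|\xi-\tilde\xi\|_{-\gamma}.
\end{equation}

Now let $\zeta$ solve $-\zeta''+a^2\zeta-F(\zeta)=j$, with $\zeta(0)=bv_*$ and $\zeta'(0)=0$. The energy
$$\mathcal H=\frac12\zeta'^2+\int_{v_*}^\zeta(F(s)-a^2s)\,ds$$
is comparable to $\zeta'^2+(\zeta-v_*)^2$ as long as $|\zeta-v_*|\leq\delta_1$, and $\mathcal H'=-j\zeta'$. Since $\|j\|_{L^1}\leq C\delta$, the solution exists for all $t$ and
\begin{equation}\label{e:energy}
|\zeta-v_*|+|\zeta'|\leq C\delta .
\end{equation}
In particular $\zeta\in\Xi$. If $z$ is the difference of two solutions in $\Xi$, with right sides $j$ and $\tilde j$, then $z''+(n-2)z=O(\delta_1)z-(j-\tilde j)$. So for $\delta_1$ small the function $Z=(z'^2+(n-2)z^2)^{1/2}$ satisfies
\begin{equation}\label{e:gron}
|Z'|\leq\gamma Z+|j-\tilde j| .
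\end{equation}
Hence $\|Z\|_{-\gamma}\leq C|b-\tilde b|+C\|j-\tilde j\|_\gamma$. Together with \eqref{e:diff}, this shows that $\xi\mapsto\zeta$ is a contraction of $\Xi$, and that its fixed point satisfies d). Properties a) and b) follow from \eqref{e:size} and \eqref{e:energy}.

For c), let $\xi_m$ be the solution of \eqref{e:ode} with the same Cauchy data as $\xi$ at the integer $m\geq0$. By \eqref{e:energy} it stays within $C\delta$ of $v_*$. By \eqref{e:size} and \eqref{e:gron}, the Cauchy data of $\xi$ and $\xi_m$ differ by $O(e^{-2\gamma m})$ on $[m,m+1]$. Applying \eqref{e:gron} backwards, those of $\xi_{m+1}$ and $\xi_m$ differ by $O(e^{-2\gamma m}e^{\gamma(m-t)})$ at any $t\leq m+1$. Summing over $m\geq[t]$, we see that $\xi_m$ converges to a Delaunay-type solution $\xi_+$ with $\xi-\xi_+=O(e^{-2\gamma t})$. The other end is treated in the same way.
\end{proof}

\subsection{A pair of Delaunay-type ends of given mass}
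Fix a smooth function $0\leq\varsigma\leq1$ with compact support in $B_1\subset\R^n$, equal to $1$ on $B_{1/2}$. The smooth function
$$\sigma=2\nabla\varsigma\cdot\nabla\Gamma_0+\Gamma_0\Delta\varsigma$$
satisfies $\int\sigma\,dx=1$, by the divergence theorem.

\begin{definition}
The data $(\sg,\mu,b,H)$ are \emph{$\eta$-small} if
\begin{enumerate}
\item[1)] $\sg$ is a smooth metric on $\overline{B_2}$ which equals the Euclidean metric $g_E$ at the points of the $x^1$-axis, and $\|\sg-g_E\|_{C^2}\leq\eta$;
\item[2)] $0<\mu\leq\eta$ and $|b-1|\leq\delta$;
\item[3)] $H\in C(\overline{B_1})$ and $0<H\leq\eta$.
\end{enumerate}
A quantity depending on the data is \emph{negligible} if, on $\eta$-small data, it is bounded by $C\eta^\theta$, and it changes by at most
$$C\eta^\theta\left(|b-\tilde b|+\|\log H-\log\tilde H\|_\infty\right)$$
when $(b,H)$ is replaced by $(\tilde b,\tilde H)$. For functions, these bounds are meant in the supremum norm.
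\end{definition}

Given $\mu$, define $\lambda$ by $\mu=(n-2)|\Sp^{n-1}|v_*(2\lambda)^a$. Then $\lambda\leq C\eta^{2\theta}$.

\begin{proposition}\label{p:local}
There is $\eta_0=\eta_0(n)>0$ such that to all $\eta_0$-small data one can assign a function $V$ and a negligible function $\cE$, both supported in $B_1$, with the following properties.
\begin{enumerate}
\item[a)] $V\in W^{2,2n}_{loc}(B_1\setminus\{\pm\lambda e_1\})$, and on this set
$$L_\sg V=F(V+H)-F(H)-\mu(b\sigma+\cE).$$
\item[b)] $0\leq V\leq C\mu\,d^{2-n}$, where $d=\min_\pm|x\pm\lambda e_1|$.
\item[c)] Near each of $\pm\lambda e_1$ we have $V=d^{-a}(\xi(-\log d)+O(d^{1/4}))$, for some Delaunay-type solution $\xi$.
\item[d)] $V$ and $\cE$ depend continuously, in $L^1$, on $(\sg,\mu,b,H)\in C^2\times\R\times\R\times C^0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let the data be $\eta$-small, with $\eta\leq\eta_0$. In the variable $y=x/\lambda$ write $\lambda^2L_\sg=-\Delta+E$ for $|y|<2/\lambda$, and put $E=0$ elsewhere. The distance from $x$ to the axis is at most $\lambda\rho$, so
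$$|E\phi|\leq C\eta\lambda\rho\left(|\nabla^2\phi|+\rho^{-1}|\nabla\phi|+\rho^{-2}|\phi|\right).$$
By Lemma \ref{l:newton} and \eqref{e:weights},
\begin{equation}\label{e:E}
[E\Gamma k]\leq C\eta\,\|k\|_{\cY_{-\gamma}}\,\ell^{1-\gamma}\beta .
\end{equation}
Let $\hat H(y)=\lambda^aH(\lambda y)$, and let $\mathbf 1$ be the indicator function of $\{|y|<1/(2\lambda)\}$. We first solve
\begin{equation}\label{e:inner}
(-\Delta+E)W=F(W)+\mathbf 1\,Q(W,\hat H)\qquad\text{on }\R^n\setminus\{\pm e_1\}.
\end{equation}

Choose $\delta_2=\delta_2(n)$ so that $\|k\|_{\cY_{2\gamma}}\leq\delta_2$ implies $\|\varpi^{-a}\Gamma k\|_{2\gamma}\leq\delta$. For such $k$ put
$$\chi=\varpi^{-a}\Gamma k,\qquad v=v(b,\chi),\qquad W=\varpi^av .$$
By Lemma \ref{l:cyl} a) and \eqref{e:rep}, $W=\Gamma(F(W)+k)$. So \eqref{e:inner} holds if $k$ is a fixed point of
$$\mathcal N(k)=\mathbf 1\,Q(W,\hat H)-E\Gamma(F(W)+k).$$
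Since $W\asymp\varpi^a$ and $\hat H\leq\eta\lambda^a$, it follows from \eqref{e:weights} that
\begin{equation}\label{e:Qw}
\mathbf 1\left(W^{p-\theta}\hat H^\theta+W\hat H^{p-1}\right)\leq C\eta^\theta\,\mathbf 1\left(\varpi^{a+3/2}+\lambda^2\varpi^a\right)\leq C\eta^\theta\ell^{1/2}\beta .
\end{equation}
Also $\|F(W)\|_{\cY_{-\gamma}}\leq C$. For a second triple $(\tilde k,\tilde b,\tilde H)$, Lemma \ref{l:cyl} d) gives
$$\|\log W-\log\tilde W\|_{-\gamma}+\|F(W)-F(\tilde W)\|_{\cY_{-\gamma}}\leq C\left(|b-\tilde b|+\|k-\tilde k\|_{\cY_{2\gamma}}\right).$$
We apply \eqref{e:Q} along the segment from $(\log W,\log\hat H)$ to the corresponding point for the second triple, where \eqref{e:Qw} remains valid. Using \eqref{e:E} and $1/2-\gamma>2\gamma$, we obtain
\begin{gather*}
\|\mathcal N(k)\|_{\cY_{2\gamma}}\leq C\eta^\theta,\\
\|\mathcal N(k)-\tilde{\mathcal N}(\tilde k)\|_{\cY_{2\gamma}}\leq C\eta^\theta\left(\|k-\tilde k\|_{\cY_{2\gamma}}+|b-\tilde b|+\|\log H-\log\tilde H\|_\infty\right).
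\end{gather*}
If $\eta_0$ is small, $\mathcal N$ has a unique fixed point $k$ in the ball of radius $\delta_2$, and $k$ is negligible in the norm of $\cY_{2\gamma}$.

We return to the variable $x$. The function
$$U(x)=\lambda^{-a}W(x/\lambda)=(2\lambda)^a\left(|x-\lambda e_1||x+\lambda e_1|\right)^{-a}v(x/\lambda)$$
solves $L_\sg U=F(U)+\mathbf 1_{B_{1/2}}Q(U,H)$ in $B_2\setminus\{\pm\lambda e_1\}$. Put $V=\varsigma U$. Then b) and c) follow from Lemma \ref{l:cyl} a) and c). Moreover $L_\sg V=F(V+H)-F(H)-S$, where $S=0$ on $B_{1/2}$ and
\begin{equation}\label{e:S}
S=2\langle\nabla\varsigma,\nabla U\rangle_\sg+U\Delta_\sg\varsigma+Q(V,H)+F(V)-\varsigma F(U)\qquad\text{on }B_1\setminus B_{1/2}.
\end{equation}

On the annulus $1/4<|x|<2$ we have $|t|\leq C\lambda$. By Lemma \ref{l:cyl} b) and d), the function
$$v-bv_*=(\xi(t)-\xi(0))+\psi+\chi$$
is negligible there. Hence so is $\mu^{-1}U-b\Gamma_0$. By the first inequality of \eqref{e:Q}, the functions $\mu^{-1}F(U)$ and $\mu^{-1}\mathbf 1_{B_{1/2}}Q(U,H)$ are negligible on the annulus, and so is $bL_\sg\Gamma_0$. Interior estimates now show that $\nabla(\mu^{-1}U-b\Gamma_0)$ is negligible on $B_1\setminus B_{1/2}$. The last three terms of \eqref{e:S}, divided by $\mu$, are negligible by \eqref{e:Q} again. Therefore $\cE=\mu^{-1}S-b\sigma$ is negligible, which proves a).

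For fixed $k$, the function $\mathcal N(k)$ depends continuously on the data in $L^{2n}_{loc}(\R^n\setminus\{\pm e_1\})$. It vanishes for $|y|\geq2/\lambda$ and satisfies $[\mathcal N(k)]\leq C\ell^{1/2}\beta$. Since $2\gamma<1/2$, it is continuous in $\cY_{2\gamma}$, whose norm varies continuously with $\lambda$. The fixed point of a uniform contraction depends continuously on parameters, and d) follows, using b) near the singular points.
\end{proof}

\section{Exterior Analysis}\label{s:ext}

In this section $(M,g)$ is any manifold with a smooth function $w_0>0$ such that $L_gw_0>0$. We write $L=L_g$.

\subsection{Potentials of oscillating functions}
Let $q$ be bounded, with support in a compact set $Z$. If $M$ is closed, put $Gq=L^{-1}q$. Otherwise let $Gq$ be the limit of the solutions of $L\phi=q$ with zero boundary values on a smooth exhaustion of $M$. The limit exists: for $q_+$ and $q_-$ these solutions increase, and they are bounded by a multiple of $w_0$. In both cases $LGq=q$, and the maximum principle gives
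\begin{equation}\label{e:G}
\sup_M\frac{|Gq|}{w_0}=\sup_Z\frac{|Gq|}{w_0}\leq C_Z\|q\|_\infty .
\end{equation}

\begin{lemma}\label{l:osc}
Let $Z\subset M$ be compact and $K,\varepsilon>0$. There is $\eta>0$ with the following property. Suppose that $q_1,\dots,q_m$ have supports of diameter at most $\eta$ contained in $Z$, and that
$$\sum_i|q_i|\leq K,\qquad\sum_i\left|\int_Mq_i\,dv_g\right|\leq\eta .$$
Then $|G\sum_iq_i|\leq\varepsilon w_0$ on $M$.
\end{lemma}

\begin{proof}
Consider a sequence of such sums $q$, with $\eta\to0$. They are bounded by $K$, and $\int q\phi\to0$ for every continuous $\phi$, by uniform continuity on $Z$. So $q\to0$ weakly-$*$ in $L^\infty(Z)$. The Green's function of $L$ is locally integrable, so $Gq\to0$ pointwise. By \eqref{e:G} and interior estimates the functions $Gq$ are equicontinuous on $Z$. The convergence is therefore uniform on $Z$, and we conclude by \eqref{e:G}.
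\end{proof}

\subsection{Cells}
\begin{definition}
A \emph{cell system} consists of points $x_i\in M$, finitely many in each compact set, orthonormal frames at these points, radii $r_i>0$, and continuous functions $\varphi_i\geq0$, such that
\begin{enumerate}
\item[1)] the balls $B(x_i,2r_i)$ are disjoint;
\item[2)] $\varphi_i$ is supported in $B(x_i,100r_i)$, and $\sum_i\varphi_i=1$.
\end{enumerate}
It is \emph{finer than} a positive continuous function $\mathfrak r$ if $r_i\leq\mathfrak r(x_i)$ for all $i$. Indices with $\varphi_i\equiv0$ are allowed and are ignored.
\end{definition}

Such systems exist for every $\mathfrak r$. Take a positive function $r\leq\mathfrak r$ with Lipschitz constant $1/100$, and a maximal disjoint family of balls $B(x_i,2r_i)$ with $r_i=r(x_i)$. The balls $B(x_i,5r_i)$ cover $M$, and we take a subordinate partition of unity.

Let $\Phi_i$ be the Fermi coordinates, determined by the frame at $x_i$, along the geodesic tangent to its first vector. Put
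$$\Psi_i(x)=\Phi_i(r_ix),\qquad \sg_i=r_i^{-2}\Psi_i^*g .$$
Then $\Psi_i(B_1)\subset B(x_i,2r_i)$, and $\sg_i=g_E$ on the $x^1$-axis. Also $\sg_i\to g_E$ in $C^2(\overline{B_2})$ as $r_i\to0$, uniformly for $x_i$ in a compact set. This is the only information about the metric that the interior analysis needs.

\subsection{The exterior equation}
Fix a continuous function $A:M\to[1,\infty)$. We call $(w,\tau)$ \emph{admissible} if $w$ is smooth, $0<\tau\leq1$, and
\begin{equation}\label{e:adm}
w_0\leq w\leq A,\qquad \tau F(w)\leq f:=Lw-F(w)\leq\tau A .
\end{equation}

\begin{proposition}\label{p:global}
For every $\varepsilon>0$ there is a positive continuous function $\mathfrak r$, depending only on $g,w_0,A$ and $\varepsilon$, with the following property. To each admissible pair and each cell system finer than $\mathfrak r$ one can assign a positive solution
$$u=H+\sum_iV_i$$
of \eqref{e:Y} on the complement of a closed discrete set. This set consists of two points in each ball $B(x_i,2r_i)$, and $u$ has a Delaunay-type end at each of them. The function $V_i\geq0$ is supported in $B(x_i,2r_i)$, and
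\begin{equation}\label{e:close}
|H-w|\leq\varepsilon\tau w,\qquad\sum_i\int_MV_i\,dv_g\leq\varepsilon\tau .
\end{equation}
If $M$ is closed, $u$ is determined by the pair and the cell system alone. For fixed centers and frames it depends continuously, in $L^1$, on $w\in C^2$, $\tau$, $r_i$ and $\varphi_i\in C^0$.
\end{proposition}

\begin{proof}
Partition $M$ into relatively compact sets $M_j$, $j\geq1$, with compact neighborhoods $Z_j$ forming a locally finite family. Let $I_j=\{i:x_i\in M_j\}$. We will choose numbers $\bar r_j>0$, and then any $\mathfrak r$ with $\mathfrak r\leq\bar r_j$ on $M_j$. To begin with, we require $B(x,100\bar r_j)\subset Z_j$ for $x\in M_j$. Below, $C_j$ denotes constants which depend only on $g$, $A$ and $Z_j$.

Let $\mathcal B=\{h\in C(M):|h|\leq\delta_3\}$. For $h\in\mathcal B$ put
$$H=w(1+\tau h),\qquad f_h=Lw-F(H).$$
Since $\tau F(w)\leq f$, we can fix $\delta_3=\delta_3(n)\in(0,1/2)$ so that
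\begin{equation}\label{e:fh}
|f_h-f|\leq\delta f,\qquad|f_h-f_{\tilde h}|\leq Cf\,\|h-\tilde h\|_\infty .
\end{equation}
We may assume $\varepsilon\leq\delta_3$. Define
$$m_i=\int_M\varphi_if\,dv_g,\quad b_i=\frac1{m_i}\int_M\varphi_if_h\,dv_g,\quad \mu_i=r_i^{-a}m_i,\quad H_i=r_i^aH\circ\Psi_i .$$
By \eqref{e:fh}, $|b_i-1|\leq\delta$. Both $b_i$ and $\log H_i$ are Lipschitz functions of $h$, with constants depending only on $n$. By \eqref{e:adm},
\begin{equation}\label{e:mass}
m_i\leq C_j\tau r_i^n\quad(i\in I_j),\qquad\sum_{i\in I_j}m_i\leq C_j\tau .
\end{equation}
So for $i\in I_j$ the data $(\sg_i,\mu_i,b_i,H_i)$ are $\eta_j$-small, where $\eta_j\to0$ as $\bar r_j\to0$, uniformly in $h$, in the pair and in the cell system. We require $\eta_j\leq\eta_0$.

Let $(V,\cE)$ be given by Proposition \ref{p:local} for these data, and put
$$V_i=r_i^{-a}V\circ\Psi_i^{-1},\qquad S_i=m_ir_i^{-n}(b_i\sigma+\cE)\circ\Psi_i^{-1},$$
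both extended by zero. Since $2a+2=n$, away from the two singular points we have $LV_i=F(V_i+H)-F(H)-S_i$. The supports of the $V_i$ are disjoint, so $u=H+\sum_iV_i$ satisfies
\begin{equation}\label{e:outer}
Lu-F(u)=LH-F(H)-\sum_iS_i=\tau\Big(L(wh)-\sum_iq_i(h)\Big),
\end{equation}
where
$$q_i(h)=\tau^{-1}(S_i-\varphi_if_h).$$
It is therefore enough to find a fixed point of
$$\mathcal G(h)=\frac1w\sum_jG\Big(\sum_{i\in I_j}q_i(h)\Big).$$

The function $q_i(h)$ is supported in $B(x_i,100r_i)$. By the choice of $b_i$, the main terms in its integral cancel:
$$\int_Mq_i(h)\,dv_g=\frac{m_i}{\tau}\left(\int_{B_1}(b_i\sigma+\cE)\,dv_{\sg_i}-b_i\right),$$
and the expression in parentheses is negligible because $\int\sigma\,dx=1$. Using \eqref{e:adm}, \eqref{e:mass} and the disjointness of the supports of the $S_i$, we get
$$\sum_{i\in I_j}|q_i(h)|\leq C_j,\qquad\sum_{i\in I_j}\left|\int_Mq_i(h)\,dv_g\right|\leq C_j\eta_j^\theta .$$
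By \eqref{e:fh} and the definition of negligible, the same two estimates hold for $(q_i(h)-q_i(\tilde h))/\|h-\tilde h\|_\infty$. By Lemma \ref{l:osc}, we can now choose $\bar r_j$ so small that
$$\Big|G\sum_{i\in I_j}q_i(h)\Big|\leq\frac{\varepsilon w_0}{2^{j}},\qquad\Big|G\sum_{i\in I_j}\big(q_i(h)-q_i(\tilde h)\big)\Big|\leq\frac{\varepsilon w_0}{2^{j}}\,\|h-\tilde h\|_\infty .$$
Since $w\geq w_0$, the series defining $\mathcal G$ converges uniformly, and $\mathcal G$ is a contraction of $\mathcal B$. Its unique fixed point satisfies $|h|\leq\varepsilon$, which is the first inequality of \eqref{e:close}. By Proposition \ref{p:local} b), $\int V_i\,dv_g\leq Cr_i^2m_i$. The second inequality follows from \eqref{e:mass} after decreasing $\bar r_j$ once more.

By \eqref{e:outer}, $u$ is a positive, locally bounded weak solution away from the points $\Psi_i(\pm\lambda_ie_1)$, so it is smooth there. At these points $\sg_i=g_E$, so the Riemannian and Euclidean distances to them agree up to a factor $1+O(d)$. As $H$ is locally bounded, Proposition \ref{p:local} c) shows that the ends are of Delaunay type.

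If $M$ is closed, then $\mathcal G(h)=w^{-1}L^{-1}\sum_iq_i(h)$ does not involve $w_0$, $A$ or $\varepsilon$. For fixed $h$, the functions $V_i$ and $q_i(h)$ depend continuously on the parameters in $L^1$, by Proposition \ref{p:local} d). This remains true when $\varphi_i$ tends to zero, since $V_i$ and $S_i$ are $O(m_i)$. The $q_i(h)$ are also bounded, so $\mathcal G(h)$ is continuous in $C^0$. Hence so is the fixed point, and $u$ is continuous in $L^1$.
\end{proof}

\section{Constant Scalar Curvature on $M\setminus X$}\label{s:main}

\begin{proof}[\bf Proof of Theorem \ref{t:approx}]
Take the constant functions $w=w_0=1-\varepsilon/2$. Then $Lw\geq\kappa w=w^{1-p}F(w)$. So $(w,\tau)$ is admissible with $\tau=\min(1,w^{1-p}-1)$ and $A=\max(1,f/\tau)$. Apply Proposition \ref{p:global} with $\varepsilon/2$ in place of $\varepsilon$. Then $1-\varepsilon\leq H\leq1$, and both estimates for $u$ follow from \eqref{e:close}.

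Suppose that $g$ is complete. A curve in $M\setminus X$ of finite length for $u^{2/a}g$ has finite length for $g$, so it converges in $M$. Its limit is not in $X$, because $u^{1/a}\geq c/d$ near each point of $X$. Hence $u^{2/a}g$ is complete.
\end{proof}

\begin{proof}[\bf Proof of the Main Theorem]
If (P) holds, we may assume after a conformal change and a scaling that $g$ is complete with $R_g\geq n(n-1)$. Then Theorem \ref{t:approx} gives ii), with Delaunay-type ends.

Conversely, let $\hat g=u^{2/a}g$ be as in ii). We make no assumption on the behavior of $u$ near $X$. Choose a locally finite family of small disjoint closed balls $B_i$ centered at the points $x_i$ of $X$. Since $\hat g$ is complete, there are smaller concentric closed balls $B_i'$ whose $\hat g$-distance to $\partial B_i$ is at least $1$. We will smooth $u$ inside each $B_i'$.

As in Lemma \ref{l:remove}, we may assume that $L=-\Delta$ on $B_i$, and $-\Delta u\geq F(u)$ in distributions. Let $0\leq\phi\leq1$ be a cutoff function, supported in the interior of $B_i$ and equal to $1$ near $B_i'$. Let $P_s$ be the Dirichlet heat semigroup of $B_i$, and put $u_s=P_s(\phi u)$. We have $-\Delta(\phi u)\geq F(\phi u)+k$, where $k$ is smooth, compactly supported, and vanishes near $B_i'$. By Jensen's inequality,
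$$-\Delta u_s\geq F(u_s)+P_sk .$$
As $s\to0$, we have $P_sk\to0$ uniformly on $B_i'$, while $u_s$ stays bounded below there by a positive constant. Also $u_s\to u$ in $C^2$ on compact subsets of $B_i'\setminus\{x_i\}$. Join $u_s$ to $u$ by a fixed cutoff in an annulus inside $B_i'$. For small $s=s_i$ we obtain a smooth positive function $w$ on $M$, equal to $u$ outside $\bigcup_iB_i'$, with $Lw\geq F(w)/2$. The scalar curvature of $w^{2/a}g$ is then at least $n(n-1)/2$.

Consider a divergent curve in $M$. If it meets infinitely many $B_i'$, it crosses infinitely many of the shells $B_i\setminus B_i'$, and so has infinite length. Otherwise it eventually stays where $w=u$, and it has infinite length because $\hat g$ is complete. Thus (P) holds.
\end{proof}

\begin{example}
Condition (P) also holds for many manifolds whose scalar curvature is zero or decays. Let $(M,g)$ be complete, with nonnegative Ricci curvature and Euclidean volume growth, and let $r$ be the distance to a point. The Green's function of $-\Delta_g$ is comparable to $d(x,y)^{2-n}$, by \cite{LY}. So the potential $w$ of $(1+r)^{-a-2}$ is comparable to $(1+r)^{-a}$. After replacing this source by a comparable smooth function, $w^{2/a}g$ is a smooth complete metric and $L_gw\geq cw^p$. The Main Theorem therefore applies to all such manifolds.
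\end{example}

\section{Gluing in Families}\label{s:fam}

Let $M$ be closed with positive Yamabe constant. The statements are conformally invariant, so we may assume $R_g=n(n-1)$. Then $L=-\Delta_g+\kappa$, and $w_0$ can be any positive constant.

\begin{proof}[\bf Proof of Theorem \ref{t:h}]
The set $\cS$ is convex because $F$ is, and $\cM\subset\cS$ by Lemma \ref{l:remove}. For $u\in\cS$, testing with the constant $1$ gives $\int u^p\leq\int u$, so both integrals are bounded. Then $Lu$ is a measure of bounded mass, and $\cS$ is relatively compact in $L^1$. It is closed by Fatou's lemma.

For $u\in\cS$ and $0<t\leq1$ put
$$w_t=(1-t)e^{t\Delta_g}u+t/2 .$$
The heat semigroup commutes with $L$, so it preserves $\cS$ by Jensen's inequality. By convexity,
$$Lw_t-F(w_t)\geq t\kappa\left(2^{-1}-2^{-p}\right)>0 .$$
The map $(t,u)\mapsto w_t$ is continuous into $C^2$ for $t>0$, and $t/2\leq w_t\leq Ct^{-n/2}$. Let $\tau(t)=ct^{1+np/2}$, with $c$ small. For each $m\geq1$, all pairs $(w_t,\tau(t))$ with $t\geq2^{-m}$ and $u\in\cS$ are then admissible, for constants $w_0$ and $A$ depending only on $m$.

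We next need a continuous family of cell systems. Choose increasing finite sets $N_j\subset M$, each a maximal $2^{-j}$-separated set, and fix a frame at each of their points. Let $(\varphi_x^j)_{x\in N_j}$ be a partition of unity subordinate to the balls $B(x,2^{1-j})$, and put $\varphi^j_x=0$ for $x\notin N_j$. For $s\in[j,j+1]$ take the centers $N_{j+1}$, all radii equal to $2^{-s}/10$, and the functions
$$(j+1-s)\varphi_x^j+(s-j)\varphi_x^{j+1}.$$
This is a cell system. At an integer $s$ the two definitions differ only by ignored indices.

By Proposition \ref{p:global} with $\varepsilon=2^{-m}$, there is $s_m$ such that all systems with $s\geq s_m$ can be used for all $t\geq2^{-m}$. Choose a continuous function $s(t)$ with $s(t)\geq s_m$ on $[2^{-m},2^{1-m}]$. Let $\Theta_t(u)\in\cM$ be the solution assigned to $(w_t,\tau(t))$ and to the system with parameter $s(t)$. It is continuous in $(t,u)$ for $t>0$, and it does not depend on $u$ when $t=1$. By \eqref{e:close},
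$$\|\Theta_t(u)-u\|_{L^1}\leq Ct+\|e^{t\Delta_g}u-u\|_{L^1},$$
which tends to zero uniformly on the compact set $\cS$. So $\Theta$ extends continuously by the identity at $t=0$. Its restriction to $[0,1]\times\cM$ is a contraction of $\cM$ to a point.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:arc}]
Put $\bar w=(1-t)u_0+tu_1$, $s=t(1-t)$ and $w_t=(1-s)\bar w$. By convexity and Taylor's formula, $0\leq L\bar w-F(\bar w)\leq Cs$. Hence
$$(p-1)sF(w_t)\leq Lw_t-F(w_t)\leq Cs .$$
With $\tau=\min(1,p-1)s$, the pairs $(w_t,\tau)$ are admissible for constants $w_0$ and $A$ independent of $t$. So one cell system serves for all $t\in(0,1)$. Let $P$ be its set of centers. As $t$ tends to $0$ or $1$, we have $H-w_t\to0$ uniformly by \eqref{e:close}, and $\mu_i\to0$. The convergence now follows from Proposition \ref{p:local} b).
\end{proof}

\section{A Manifold which Needs Infinitely Many Points}\label{s:sharp}

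Let $n\geq5$, and consider the cusp
$$\Omega=[0,\infty)\times(\R/\mathbb Z)\times\Sp^{n-2},\qquad g=dt^2+e^{-2t}dx^2+g_{\Sp^{n-2}} .$$
It is locally isometric to $\mathbb H^2\times\Sp^{n-2}$, which is homogeneous and locally conformally flat. Here $L=-\Delta+c_0$, with $c_0=(n-2)(n-4)/4>0$. We show that a complete solution on $\Omega$ cannot be small. We use the Harnack inequality of Schoen (see \cite{LZh}): a positive solution of $-\Delta U=F(U)$ in $B_3\subset\R^n$ satisfies
\begin{equation}\label{e:harnack}
\sup_{B_1}U\cdot\inf_{B_2}U\leq C(n).
\end{equation}

\begin{lemma}\label{l:cusp}
There are $T,\varepsilon_0>0$ such that every positive solution of \eqref{e:Y} on $\Omega$, for which the $t$-lines have infinite length in the metric $u^{2/a}g$, satisfies $u\geq\varepsilon_0$ on $\Omega_T=\{T\leq t\leq T+1\}$.
\end{lemma}

\begin{proof}
We first claim that there are $T_0$ and $C$ such that all positive solutions satisfy $u\leq C$ on $\{t\geq T_0\}$. Otherwise there are solutions $u_j$ and points $z_j$ with $t(z_j)\to\infty$ and $u_j(z_j)\to\infty$. Lift to $\mathbb H^2\times\Sp^{n-2}$, and replace $z_j$ by a maximum point of $(1-d(\cdot,z_j))^au_j$ in the unit ball about $z_j$. Then $K_j=u_j(z_j)\to\infty$, and $u_j\leq2^aK_j$ on $B(z_j,K_j^{-1/a})$. By the linear Harnack inequality, the integral of $u_j^p$ over this ball is at least $cK_j^{p-n/a}=c/K_j$.

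The radius of the ball and the displacement of $z_j$ under $x\mapsto x+1$ both tend to zero. So, in a conformal chart $B_3$ of fixed size centered at $z_j$, the set $B_1$ contains $N_j\to\infty$ disjoint deck translates of the ball. By the Green representation in $B_3$, the corresponding Euclidean solutions satisfy $\inf_{B_2}U_j\geq cN_j/K_j$. This contradicts \eqref{e:harnack}, and the claim follows.

By linear estimates on the cover, for $t\geq T_0+1$ the values of $u$ on each slab of width one are comparable, and $|\nabla^ku|\leq Cu$ for $k\leq3$. Each $x$-circle has length $e^{-t}$ and contains a zero of $u_x$. Hence $|e^tu_x|\leq Ce^{-t}$. The equation reads
$$u_{tt}-u_t+e^{2t}u_{xx}+\Delta_{\Sp^{n-2}}u-c_0u+F(u)=0 .$$
Consider the bounded function
$$\mathcal H(t)=\int_{\R/\mathbb Z\times\Sp^{n-2}}\frac12\left(u_t^2-e^{2t}u_x^2-|\nabla_{\Sp^{n-2}}u|^2-c_0u^2\right)+\frac{\kappa}{p+1}u^{p+1}.$$
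It satisfies
$$\mathcal H'=\int\left(u_t^2-e^{2t}u_x^2\right)\geq\int u_t^2-Ce^{-2t}.$$
So $\iint u_t^2<\infty$, and $\mathcal H$ has a limit $\mathcal H_\infty$. If $T\geq T_0+1$ and $u<\varepsilon_0$ somewhere in $\Omega_T$, then
\begin{equation}\label{e:Hinf}
\mathcal H_\infty\geq\mathcal H(T)-Ce^{-2T}\geq-C\varepsilon_0^2-Ce^{-2T}.
\end{equation}

Any limit of translates $u(t_j+\cdot)$, with $t_j\to\infty$, is independent of $t$ and $x$. Averaging the equation in $x$, we see that it is a solution $v\geq0$ of $-\Delta v+c_0v=F(v)$ on $\Sp^{n-2}$. It follows that $\mathcal H_\infty=-\frac\kappa n\int v^{p+1}$. If $v\not\equiv0$, then $\kappa\max v^{p-1}\geq c_0$. The values of $v$ are comparable, so $\mathcal H_\infty\leq-c_1$ for some $c_1=c_1(n)>0$. For $T$ large and $\varepsilon_0$ small this contradicts \eqref{e:Hinf}.

Thus $u\to0$ as $t\to\infty$. Its mean $\bar u$ over the cross sections then satisfies $\bar u''-\bar u'\geq c_0\bar u/2$ for large $t$. By the maximum principle $\bar u$, and hence $u$, decays exponentially. The $t$-lines have finite length, contrary to the hypothesis.
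\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:sharp}]
Let $\Sigma$ be a complete hyperbolic once-punctured torus of finite area. The product $(M_0,g_0)=\Sigma\times\Sp^{n-2}$ is the union of a compact set and a copy of $\Omega$. Change the metric of $\Sigma$ in a disc away from the cusp, so that it contains a geodesic disc of radius $1$ and constant curvature $-k$. Let $g_1$ be the new product metric. The first Dirichlet eigenvalue of $L_{g_1}$ over the geodesic disc is
$$k\left(\frac14-\frac{n-2}{2(n-1)}\right)+o(k),$$
which is negative for large $k$.

Let $g_s=(1-s)g_0+sg_1$. The bottom $\Lambda(s)$ of the spectrum of $L_{g_s}$ is continuous, with $\Lambda(0)>0>\Lambda(1)$. Let $s_0$ be its first zero. The essential spectrum lies in $[c_0,\infty)$, so $0$ is an eigenvalue of $L_{g_{s_0}}$, with a positive eigenfunction. Approximating this function, we find $\phi\in C_c^\infty(M_0)$ such that
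\begin{equation}\label{e:test}
\int_{M_0}\phi L_{g_s}\phi\;dv_{g_s}<\kappa\varepsilon_0^{p-1}\int_{\Omega_T}\phi^2\,dv_{g_s}
\end{equation}
for $s=s_0$. We fix $s<s_0$ so close to $s_0$ that \eqref{e:test} still holds.

Since $\Lambda(s)>0$ and the volume is finite, the equation $L_{g_s}w=1$ has a positive solution $w\in H^1$. By the weak maximum principle in $\Omega$, $w$ is bounded above and below by positive constants. So $w^{2/a}g_s$ is complete and has uniformly positive scalar curvature.

Let $(M,g)$ be an infinite cyclic cover of $(M_0,g_s)$. It satisfies (P). The loop around the puncture of $\Sigma$ is a commutator, so $\Omega$ lifts to infinitely many isometric copies, one in each sheet. Suppose that $u$ is a positive solution of \eqref{e:Y} on $M\setminus K$ for which all divergent curves have infinite length. By Lemma \ref{l:cusp}, $u\geq\varepsilon_0$ on all but finitely many copies of $\Omega_T$. For every $\psi\in C_c^\infty(M\setminus K)$,
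$$\int_M\left(\psi L_g\psi-\kappa u^{p-1}\psi^2\right)dv_g=\int_Mu^2|\nabla(\psi/u)|^2\,dv_g\geq0 .$$
Take for $\psi$ the lift of $\phi$ on $m$ consecutive sheets far from $K$, cut off at both ends in a way that does not depend on $m$. By \eqref{e:test} the left side is at most $-cm+C$, with $c>0$. This is a contradiction for large $m$.
\end{proof}

\end{document}
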